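\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{A polycyclic subgroup with five double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20F06, 20B07}
\keywords{bounded packing, polycyclic groups, double cosets}

\begin{abstract}
We construct a finitely generated group in which the polycyclic group
$\Z^2\rtimes\Z$ has infinite index but only five double cosets. All its
cosets are then pairwise uniformly close, which is the extreme failure of
bounded packing. We also prove that every virtually polycyclic group that is
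not virtually abelian fails to have bounded packing in some finitely
presented group.
\end{abstract}

\maketitle

\section{Introduction}

Hruska and Wise \cite{HW} isolated the following property, which lies behind
the finite width of quasiconvex subgroups and the finite dimension of
Sageev's cube complexes.

\begin{definition}
Give a countable group $G$ a proper left invariant metric. A subgroup $H$ has
\textit{bounded packing} in $G$ if, for every $D$, the sets of left cosets of
$H$ that are pairwise within distance $D$ have bounded cardinality.
\end{definition}

\begin{remark}
The distance between $gH$ and $g'H$ is the least norm of an element of
$Hg^{-1}g'H$. So \emph{all} cosets of $H$ are pairwise within a fixed distance
exactly when $H$ has finitely many double cosets. Also, a failure of bounded
packing persists when $G$ is enlarged.
\end{remark}

Yang \cite{Yang} showed that separable subgroups have bounded packing. This
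proved the conjecture of \cite{HW} for subgroups of virtually polycyclic
groups. Sardar \cite{Sar} extended the conclusion to polycyclic subgroups of
solvable groups, and Wise and Woodhouse \cite{WW} obtained it for abelian
subgroups of cocompactly cubulated groups. The known counterexamples include a
surface subgroup of a graph manifold group \cite{RW} and a copy of $\Z\wr\Z$ in
a solvable group \cite{Sar}. To our knowledge none of them is polycyclic. This
leaves open whether a polycyclic subgroup has bounded packing whatever the
ambient group. We show that it need not, in the strongest sense. Recall that
$H$ is \textit{malnormal} if $H\cap gHg^{-1}=1$ for all $g\notin H$.

\begin{theorem}\label{thm:five}
Let $H=\Z^2\rtimes_\Phi\Z$, where $\Phi\in SL_2(\Z)$ has trace at least $3$.
Then $H$ is a malnormal subgroup of infinite index in a finitely generated
group $G$ such that, for some $a_1,a_2\in G$,
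\[
G=H\sqcup Ha_1H\sqcup Ha_1^{-1}H\sqcup Ha_2H\sqcup Ha_2^{-1}H .
\]
\end{theorem}

Thus there is an infinite transitive permutation group of rank five whose
point stabilizers are polycyclic and whose two-point stabilizers are trivial.
If one asks only for infinitely many pairwise close cosets, many more
subgroups occur.

\begin{theorem}\label{thm:linear}
Let $H\le GL_n(\mathbb C)$ be countable and not virtually abelian. Then $H$
embeds in a finitely generated group $G$ in which infinitely many cosets of
$H$ are pairwise within a fixed distance. If $H$ is finitely generated with
solvable word problem, then $G$ can be taken finitely presented.
\end{theorem}

Virtually polycyclic groups are linear over $\Z$ \cite[Chapter 5]{Seg} and have
solvable word problem. We therefore get the following, which applies for
instance to the integral Heisenberg group.

\begin{corollary}
A virtually polycyclic group that is not virtually abelian embeds in a
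finitely presented group in which it does not have bounded packing.
\end{corollary}

\begin{remark}
The plan of merging double cosets one at a time while keeping $H$ malnormal
comes from Rips, Segev and Tent \cite{RST}, who enlarge $H$ as they go. Muranov
\cite{Mur} and Osin \cite{Os2} built other groups of ``bounded size'' by iterated
small cancellation. Here $H$ is fixed and metabelian, and each new relator has
only two long syllables in $H$, so small cancellation conditions fail. We use
instead pictures and a weight test in the manner of Bogley and Pride
\cite{BP}. The inequality we carry through the induction is a version for
surfaces of Osin's estimate for isolated components \cite{Os1}. We do not know
whether five can be lowered to two, and our arguments do not treat virtually
abelian subgroups.
\end{remark}

\section{Proof of Theorem \ref{thm:five}}

Write $M=\Z^2$, let $\varphi\colon H\to\Z$ be the projection with kernel $M$,
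and let $|\cdot|$ be a word length on $H$. We start from
$G_0=H*\langle a_1\rangle*\langle a_2\rangle$ and repeatedly impose relations
$b=yaz$, with $a\in\{a_1,a_2\}$ and with $y,z\in H$ generic. The resulting
diagrams are nonpositively curved. The danger is a flat strip along their
boundary, which could destroy malnormality. We exclude such strips by keeping
track of the conjugates of $M$.

\subsection{Generic elements}

Let $F\subset H$ be finite and symmetric with $1\in F$, and let $y,z\in H$. A
\textit{word} is a cyclic sequence $x_1p_1\cdots x_kp_k$ with $k\ge1$, letters
$x_i\in\{y^{\pm1},z^{\pm1}\}$ and coefficients $p_i\in F$, where $p_i\neq1$
whenever $x_{i+1}=x_i^{-1}$. The coefficient $p_i$ is a \textit{turn} if $x_i$
and $x_{i+1}$ have opposite exponents. The number of turns is even. A letter
between two turns is \textit{isolated}.

\begin{lemma}\label{lem:generic}
Given $F$, one can choose $y,z$ so that every word $w$ satisfies the following.
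\begin{enumerate}
\item If $w\in M$, then $w$ has at least two turns. If it has exactly two turns
and an isolated letter, then $k=2$.
\item If $w=1$, then $w$ has at least four turns. If it has exactly four turns
and an isolated letter, then $w=xp_1x^{-1}p_2xp_3x^{-1}p_4$ up to cyclic
permutation, with $x\in\{y,z\}$, and either $p_1,p_3\in M$ or $p_2,p_4\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues $\lambda>2$ and $\lambda^{-1}$ of $\Phi$ are irrational. They
give two faithful affine actions of $H$ on $\mathbb R$, in which $h$ has ratio
$\lambda^{-\varphi(h)}$ and $\lambda^{\varphi(h)}$ respectively. In each action
the elements of $\varphi^{-1}(1)$ have distinct fixed points. So we can choose
$y_0,z_0\in\varphi^{-1}(1)$, with fixed points $\xi,\eta$, such that in each
action the $2|F|$ points $p\xi,p\eta$ ($p\in F$) are distinct. We may also ask
that $\xi,\eta$ avoid a finite set, specified below.

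Put $y=y_0^{2N}$ and $z=z_0^{3N}$ with $N$ large. A \textit{block} is a product
$x_1p_1\cdots p_{j-1}x_j$ with all $x_i\in\{y,z\}$ and $p_i\in F$. It has
$\varphi\ge 2Nj-(j-1)\max_F|\varphi|$. Hence a block whose $\varphi$-value is
within a fixed constant of $\varphi(x)$, where $x\in\{y,z\}$, consists of the
single letter $x$. This proves (1).

Consider the first action. There are a compact interval $I$ containing $F\xi$
and a number $\delta>0$, both independent of $N$, such that the intervals
$px(I)$, for $p\in F$ and $x\in\{y,z\}$, lie in $I$ and are pairwise at least
$\delta$ apart. If $P$ is a block beginning with $x$, then $pP(I)\subset px(I)$.
A relation with two turns reads $q_2P_1q_1=P_2$, where $P_1,P_2$ are blocks,
and $q_2\ne1$ if they begin with the same letter. Applying both sides to $\xi$
gives a contradiction.

A relation with four turns reads
\[
q_4P_1q_1P_2^{-1}=P_4q_3^{-1}(q_2P_3)^{-1}.
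\]
This element sends the points $P_2\xi$ and $q_2P_3\xi$ to $q_4P_1q_1\xi$ and
$P_4q_3^{-1}\xi$. Each of these two pairs lies in $I$ and is at least $\delta$
apart. So $\varphi(P_1)-\varphi(P_2)$ and $\varphi(P_3)-\varphi(P_4)$ are
bounded independently of $N$. The second action, in which $y^{-1}$ and $z^{-1}$
contract, bounds $\varphi(P_2)-\varphi(P_3)$ in the same way. Thus if one block
is a single letter $x$, all four are.

Suppose then that $xp_1x^{-1}p_2xp_3x^{-1}p_4=1$, say with $x=y$. In the first
action let $r_i$ be the ratio of $p_i$, and let $d_i=p_i\xi-\xi$. Evaluating at
$\xi$ gives
\[
\lambda^{-2N}(d_1+r_1r_2d_3)+(r_1d_2+r_1r_2r_3d_4)=0 .
\]
There are finitely many choices for the $p_i$, so for large $N$ this forces
$d_1+r_1r_2d_3=0$. The left side is an affine function of $\xi$, from a finite
list depending only on $F$. We require $\xi$ and $\eta$ to avoid the zeros of
the nonconstant functions in this list. The slope must then vanish, that is,
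$1+r_1r_2=r_1+r_1r_2r_3$. The four terms are powers of $\lambda>2$, so they are
equal in pairs. Since $r_1r_2r_3r_4=1$, either $r_1=r_3=1$ or $r_2=r_4=1$.
\end{proof}

\subsection{Tame pairs}

Let $G\ge H$, and let $X_H\subset X_G$ be aspherical CW complexes with a common
base point realizing this inclusion. A \textit{surface over $G$} is a compact
connected surface $\Sigma$, possibly closed or nonorientable, with a map to
$X_G$ and the following structure. Each boundary circle is either a single
\textit{corner}, or is divided into arcs that are alternately \textit{sides}
and \textit{corners}. Corners map into $X_H$, and endpoints of sides map to the
base point. So each side has a label in $G$, defined up to inversion.
Homotopies are taken relative to the corners.

A \textit{decomposition} of $\Sigma$ is a compact subsurface $A$, mapped into
$X_H$, such that $A\cap\partial\Sigma$ is the union of the corners, the frontier
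of $A$ is a properly embedded $1$-manifold, and every component of $A$ contains
a corner. The components of $A$ are the \textit{$H$-regions}, and those of
$\overline{\Sigma\setminus A}$ are the \textit{$G$-regions}. The arcs of the
frontier are \textit{seams}. Their endpoints are the endpoints of the sides, so
each seam $s$ has a label in $H$, whose length we denote by $|s|$. A $G$-region
has as many seams as sides.

\begin{definition}
The pair $(G,H)$ is \textit{tame} if there are a constant $C\ge1$ and a
symmetric function $\omega\colon G\to\{1,2,\dots\}$ such that, after a homotopy,
every surface over $G$ has a decomposition in which each $G$-region $Q$
satisfies
\begin{equation}\label{eq:tame}
\sum_{\text{seams $s$ of }Q}|s|\ \le\sum_{\text{sides $e$ of }Q}\omega(e)
+C\,(2-\chi(Q)).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:base}
The pair $(G_0,H)$ is tame.
\end{lemma}

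\begin{proof}
Take $X_{G_0}=X_H\vee S^1\vee S^1$. Let each side read the normal form
$h_0x_1h_1\cdots x_kh_k$ of its label, with $h_i\in H$ and
$x_i\in\{a_1^{\pm1},a_2^{\pm1}\}$, and give this label the weight
$\omega=1+\sum|h_i|$. Make the map transverse to the midpoints of the two
circles. After a homotopy, the closed complement $A_0$ of thin bands about
their preimages maps into $X_H$, and its frontier maps to the base point.

The set $A_0\cap\partial\Sigma$ consists of the corners and the segments reading
the $h_i$. Push $A_0$ slightly off these segments, and discard the components
containing no corner. The label of each resulting seam is a product of
syllables $h_i^{\pm1}$ from sides of the adjacent $G_0$-region, and each
syllable is used at most once. This gives \eqref{eq:tame}.
\end{proof}

\subsection{The induction}

Let $H$ be malnormal in $G$. For $c\in G$ put $[c]=HcH\cup Hc^{-1}H$, and let
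\[
\M=\{gmg^{-1}: g\in G\setminus H,\ 1\ne m\in M\}.
\]
The set $\M$ is disjoint from $H$. An element $e=gmg^{-1}$ of $\M$ determines the
coset $gH$, and we call $HgH$ the \textit{leg} of $e$. Inversion and conjugation
by $H$ preserve $\M$ and preserve legs. Using these operations, any element of
$\M\cap[c]$ can be moved into $cH$.

A quotient $G$ of $G_0$ is \textit{admissible} if the following hold, where
$\T=[a_1]\cup[a_2]$.
\begin{enumerate}
\item[(A1)] $H$ embeds as a malnormal subgroup, $(G,H)$ is tame, and $G$ has no
element of order two.
\item[(A2)] $a_1,a_2\notin H$ and $[a_1]\ne[a_2]$.
\item[(A3)] Every element of $\M\cap[a_2]$ has leg $Ha_2^{-1}H$.
\item[(A4)] If $e_1\ne e_2$ lie in $\M$ and $e_1H=e_2H$, then
$e_1^{-1}e_2\notin M$. Moreover, either $e_1\in\T$ or both legs lie in $\T$.
\end{enumerate}

The group $G_0$ is admissible. It acts on a tree with vertex set $G_0/H$ and
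trivial edge stabilizers, in which $H$ is adjacent to $a_1H$ and $a_2H$. The
vertex fixed by $e\in\M$ is the midpoint of the segment from $H$ to $eH$, and an
element is determined by its values at two vertices. So (A3) and (A4) are
vacuous for $G_0$.

We record two facts about an admissible $G$ and $c\notin H$:
\begin{gather}
HcH\ne Hc^{-1}H,\label{eq:asym}\\
chc\neq pcq\quad\text{for all } h\in H \text{ and } p,q\in M\setminus\{1\}.
\label{eq:twoM}
\end{gather}
Indeed, if $cpcq=1$ with $p,q\in H$, then $(cp)^2$ lies in $H$ and commutes with
$cp\notin H$. So $cp$ has order two, contrary to (A1). If $chc=pcq$ as in
\eqref{eq:twoM}, then
\[
e_1=chp^{-1}=pcqc^{-1}p^{-1}\quad\text{and}\quad e_2=cq^{-1}h=h^{-1}c^{-1}pch
\]
lie in $\M\cap cH$. They have different legs by \eqref{eq:asym}, and
$e_1^{-1}e_2\in M$. This contradicts (A4).

\begin{proposition}
If $G$ is admissible and $b\in G\setminus(H\cup\T)$, then $G$ has an admissible
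quotient in which $b\in\T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:five}, assuming the Proposition]
Enumerate $G_0$, and apply the Proposition in turn to each element whose current
image lies outside $H\cup\T$. In the direct limit $G$ we have $G=H\cup\T$. Any
relation in $G$ holds at a finite stage. So $H$ embeds as a malnormal subgroup,
and the five double cosets are distinct by (A2) and \eqref{eq:asym}. The infinite
group $H$ acts freely on the cosets other than $H$, so its index is infinite.
\end{proof}

The rest of this section proves the Proposition. We first choose
$a\in\{a_1,a_2\}$.

\smallskip\noindent
\textit{Case I: no element of $\M\cap[b]$ has its leg in $[b]$.} Put $a=a_1$.

\smallskip\noindent
\textit{Case II: some element of $\M\cap[b]$ has its leg in $[b]$.} Put $a=a_2$.
By (A4), $\M\cap bH$ is a single element. Replacing $b$ by $b^{-1}$ if necessary,
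we may assume that all elements of $\M\cap[b]$ have leg $Hb^{-1}H$.

\smallskip
Suppose $chc=pcq$ with $c\in\{a,b\}$, $h\in H$ and $p,q\in H\setminus\{1\}$. Then
$c^{-1}pc$ and $cqc^{-1}$ lie in $[c]$. Hence, using (A3),
\begin{equation}\label{eq:cases}
\text{in Case I, $c=b$ implies $p,q\notin M$;\qquad in Case II, $q\notin M$.}
\end{equation}

Let $E=\{a_1,a_2,b\}^{\pm1}$. Enlarge $C$ so that $\omega\le C$ on $E$, and put
$L=40C$. Choose $y,z$ by Lemma \ref{lem:generic} for $F=\{h\in H:|h|\le L\}$, and
set
\[
G'=G/\langle\!\langle\, yazb^{-1}\rangle\!\rangle .
\]
We show that $G'$ is admissible. Form $X_{G'}$ from $X_G$ by attaching a $2$-cell
along the relator, and then cells of higher dimension. Surfaces over $G'$ make
sense even before we know that $H$ embeds in $G'$.

\subsection{Surfaces with holes}

Let $\Sigma$ be a surface over $G'$, and fix a lift to $G$ of the label of each
side. By cellular approximation and transversality, after a homotopy there are
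disjoint interior discs, called \textit{holes}, whose complement $\Sigma^\circ$
is a surface over $G$ with the following labels. The sides of $\Sigma$ carry the
chosen lifts. Each hole reads $yazb^{-1}$ in a suitable direction, with corners
$y,z$ and sides $a,b^{-1}$. Take the number $\nu$ of holes to be minimal.

Assume $\partial\Sigma^\circ\ne\emptyset$, and choose a decomposition $A$ of
$\Sigma^\circ$ satisfying \eqref{eq:tame}. If a $G$-region is a disc without
seams, its boundary is null-homotopic in $X_H$. After a homotopy we can add it
to $A$. So we assume that there are no such discs.

An $H$-region is \textit{outer} if it contains a corner of $\Sigma$, and
\textit{inner} otherwise. A seam is \textit{long} if $|s|>L$. A \textit{cycle} is
a boundary circle of a region that contains a seam. It is a $G$-cycle or an
$H$-cycle according to the region.

Direct the corners of the holes by the reading $yazb^{-1}$. A seam is
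\textit{turning} if it joins two initial points, or two terminal points, of
corners of holes. All other seams, including those with an end on
$\partial\Sigma$, are \textit{straight}. A cycle disjoint from $\partial\Sigma$
has an even number of turning seams. Give each seam an angle in each of its two
regions:
\[
\begin{array}{c|cc}
 &\text{$G$-region}&\text{$H$-region}\\ \hline
\text{turning}&1/4&1/4\\
\text{straight}&1/2&0
\end{array}
\]
Let $\theta(\cdot)$ be the angle sum of a region or of a cycle.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item A seam joining corresponding points of two holes has nontrivial label.
\item A $G$-region that is a disc and contains no side of $\Sigma$ has at least
three sides.
\item We have $\theta(Q)\ge1$ if $Q$ is a disc, and $Q$ is either a $G$-region
whose sides have labels in $E$ or an inner $H$-region without long seams.
\end{enumerate}
\end{lemma}

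\begin{proof}
(1) At both ends of the seam the adjacent corner lies on the same side of it. So
if its label is trivial, a disc neighbourhood of the seam and the two holes has
boundary label $RR^{-1}$, with $R$ a conjugate of the relator or its inverse. We
can remap this disc into $X_G$. This is a homotopy because $X_{G'}$ is
aspherical, and it contradicts the minimality of $\nu$.

(2) One side is impossible because $a,b\notin H$. With two sides, $[a]\ne[b]$ and
\eqref{eq:asym} force the boundary label to be $cpc^{-1}q$ with $c\in\{a,b\}$.
Then $p=q=1$ by malnormality, contrary to (1).

(3) If a $G$-region contains a side of $\Sigma$, then it has at least two sides,
since $E\cap H=\emptyset$. The two seams at that side are straight. Otherwise
use (2), noting that one of three seams must be straight. For an $H$-region, (1)
shows that the boundary label is a word in the sense of Lemma \ref{lem:generic},
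whose turns are the turning seams. Apply part (2) of that lemma.
\end{proof}

A region is \textit{flat} if it is a disc with $\theta=1$, has no long seam, and
is not an outer $H$-region. Consider a flat $G$-region that contains a straight
seam and no side of $\Sigma$. By Lemma \ref{lem:local}(2) it has exactly one
straight seam and two turning seams. We call it a \textit{triangle}. A
$G$-region is \textit{good} if it is flat, contains no side of $\Sigma$, and each
of its turning seams lies in a flat $H$-region. The next lemma excludes flat
strips.

\begin{lemma}\label{lem:strip}
Let $\Gamma$ be a cycle of an $H$-region that is not flat. Among any six
consecutive seams of $\Gamma$, read periodically, one lies in a $G$-region that
is not good.
\end{lemma}

\begin{proof}
Suppose that consecutive seams $s_0,\dots,s_5$ lie in good regions
$Q_0,\dots,Q_5$. Then the $s_i$ are straight and the $Q_i$ are triangles. For
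$1\le i\le5$, the corner between $s_{i-1}$ and $s_i$ belongs to a hole. Let $x_i$
be the opposite corner of that hole. It lies between a turning seam of $Q_{i-1}$
and a turning seam of $Q_i$, so it is an isolated letter in the word of a flat
$H$-region. By Lemma \ref{lem:generic}(2), each of these two seams joins
corresponding points of two holes, and
\begin{equation}\label{eq:oneM}
\text{at least one of the two seams next to $x_i$ has its label in $M$.}
\end{equation}

It follows that, for $1\le i\le4$, the three sides of $Q_i$ carry the same letter
$c_i\in\{a,b\}$, and $Q_i$ gives a relation $c_ihc_i=pc_iq$. Here $h$ comes from
$s_i$, the element $p\ne1$ from a seam joining two $y$-corners, and $q\neq1$ from
a seam joining two $z$-corners. The $c_i$ alternate between $a$ and $b$, and the
$x_i$ alternate between $y$ and $z$.

In Case I, take $i\in\{2,3\}$ with $c_i=a$. By \eqref{eq:cases}, no turning seam
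of $Q_{i-1}$ or $Q_{i+1}$ has its label in $M$. By \eqref{eq:oneM}, both turning
seams of $Q_i$ do. This contradicts \eqref{eq:twoM}. In Case II, take
$i\in\{2,3\}$ with $x_i=z$. Then \eqref{eq:oneM} gives $q\in M$ for $Q_{i-1}$ or
for $Q_i$, contrary to \eqref{eq:cases}.
\end{proof}

\subsection{Counting curvature}

The union $A'$ of the outer $H$-regions is a decomposition of $\Sigma$ over $G'$.
Fix a component $W$ of $\overline{\Sigma\setminus A'}$. It is a union of
$G$-regions, inner $H$-regions and holes. By the seams \textit{in} $W$ we mean
those of its $G$-regions. A seam is \textit{bad} if it has positive angle in a
region that is not flat. We use the following notation:
\begin{itemize}
\item $n$ is the number of sides of $\Sigma$ in $W$;
\item $\Omega$ is the sum of $\omega$ over those whose lift is not in $E$;
\item $B$ is the number of bad seams in $W$;
\item $\ell$ is the sum of $|s|$ over the long seams in $W$;
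\item $t$ is the number of seams in $W$ that lie in outer $H$-regions.
\end{itemize}

\begin{lemma}\label{lem:count}
We have
\[
\frac B{20}+\frac\ell L\ \le\ 3\Omega+\frac n2-\chi(W)
\qquad\text{and}\qquad t\le24(B+n).
\]
\end{lemma}

\begin{proof}
Let $W$ contain $j$ holes, so that there are $n+2j$ seams in $W$. An inner
$H$-region has as many seams as corners. So $2j$ is the number of seams of inner
regions in $W$ plus the number of corners of holes in $W$ that lie in outer
regions. Each of these seams and corners lowers the Euler characteristic by one
when we assemble $W$. Hence $\chi(W)=\sum\chi(Q)+j-2j$, where the sum is over the
regions $Q\subset W$. The two angles of a seam add up to $1/2$. Writing
$\theta_{\rm out}$ for the total angle of the seams in $W$ in outer regions, we
get
\begin{equation}\label{eq:GB}
\theta_{\rm out}+\sum_{Q\subset W}\bigl(\theta(Q)-\chi(Q)\bigr)
=\frac n2-\chi(W).
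\end{equation}

Flat regions contribute $0$. For a region $Q\subset W$ that is not flat, define
$\ell(Q)$ and $\Omega(Q)$ as for $W$. We claim that
\begin{equation}\label{eq:regions}
\theta(Q)-\chi(Q)\ \ge\ \frac{\theta(Q)}5+
\begin{cases}
-\ell(Q)/L&\text{for an $H$-region,}\\
2\ell(Q)/L-3\Omega(Q)&\text{for a $G$-region.}
\end{cases}
\end{equation}
Suppose first that $\ell(Q)=\Omega(Q)=0$. Then either $\chi(Q)\le0$, or $Q$ is a
disc with $\theta(Q)\ge5/4$ by Lemma \ref{lem:local}(3). The claim follows. For
an $H$-region with a long seam, it follows from $\ell(Q)/L>1\ge\chi(Q)$.

For the remaining $G$-regions put $\sigma=\theta(Q)+2-\chi(Q)$. Such a region has
at most $4\theta(Q)$ sides, so \eqref{eq:tame} gives
$\ell(Q)\le\Omega(Q)+4C\sigma$. Thus $2\ell(Q)/L\le\Omega(Q)+\sigma/5$, and it
suffices to check that $3\sigma/5+2\Omega(Q)\ge2$. This is clear if
$\Omega(Q)\ge1$. If $\Omega(Q)=0$, then $\ell(Q)>40C$ and so $\sigma>10$. This
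proves \eqref{eq:regions}.

The $\ell(Q)$ sum to $\ell$ over the $G$-regions, and to at most $\ell$ over the
inner $H$-regions. Each bad seam contributes at least $1/4$ to $\theta_{\rm out}$
or to the angle sum of a region in $W$ that is not flat. Inserting
\eqref{eq:regions} in \eqref{eq:GB} gives the first inequality.

Now consider a $G$-region that is not good. If it is not flat, all its seams are
bad. If it is flat, it has at most four seams, and it contains a bad seam or a
side of $\Sigma$. So at most $4(B+n)$ seams in $W$ lie in such regions. By Lemma
\ref{lem:strip}, from any seam of an outer region we reach one of them in at most
five steps along its cycle. Until then we pass only corners of holes, so we stay
in $W$. This gives the second inequality.
\end{proof}

\subsection{Small surfaces}

Call $\Sigma$ \textit{small} if it is a disc with one or two sides, an annulus
with at most one side, or a pair of pants without sides, and the chosen lifts lie
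in $E$. Assume this throughout the present subsection. Attach a disc, called a
\textit{cap}, to each boundary circle, so as to get a sphere.

Every outer region meets $\partial\Sigma$, so every complementary disc of $W$ in
the sphere contains the interior of a cap. Hence $\chi(W)\ge\chi(\Sigma)$. Lemma
\ref{lem:count} now gives $\ell\le L$. Therefore \emph{there are no long seams}.

A \textit{cluster} is a component of the union of the holes, the seams, and the
cap with sides if there is one. The complementary discs of a cluster correspond
to its cycles. Euler's formula gives
\begin{equation}\label{eq:cluster}
\sum_{\text{cycles }\Gamma}\bigl(1-\theta(\Gamma)\bigr)=
\begin{cases}
3/2&\text{if the cluster contains exactly one side of }\Sigma,\\
2&\text{otherwise.}
\end{cases}
\end{equation}
A cycle is \textit{singular} if its region is not a disc or is an outer
$H$-region. Nonsingular cycles have $\theta\ge1$ by Lemma \ref{lem:local}(3).

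\begin{lemma}\label{lem:cluster}
\begin{enumerate}
\item A cluster without sides of $\Sigma$ has at least three singular cycles.
\item If a singular cycle contains no corner of $\Sigma$, then its complementary
disc contains a cap.
\end{enumerate}
In particular, clusters without sides of $\Sigma$ occur only in the pair of pants.
\end{lemma}

\begin{proof}
(1) Otherwise \eqref{eq:cluster} shows that there are two singular cycles, both
with $\theta=0$, and that all other cycles bound flat regions. The singular cycles
are then $H$-cycles without turning seams. So all $G$-regions of the cluster are
good, contrary to Lemma \ref{lem:strip}.

(2) Take a counterexample whose disc $\Delta$ is minimal. The region of the cycle
is not a disc. If $\Delta$ contains another cluster, then (1) gives a smaller
counterexample. If not, $\Delta$ contains frontier circles, and an innermost one
bounds a disc region without seams or corners. There are no such regions.
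\end{proof}

\subsection{Proof of the Proposition}

\subsubsection*{Condition \textup{(A1)}}
A relation $g^{-1}pg=q$ in $G'$, with $p,q\in H$, gives an annulus without sides.
By Lemma \ref{lem:cluster} it has no holes. So the relation holds in $G$ for some
lift of $g$. Hence $H$ embeds in $G'$ and is malnormal there.

An element of $G'$ of order two gives a map from the projective plane $\Sigma$. If
$\nu>0$, then Lemma \ref{lem:count} with $W=\Sigma$ gives $0\le-1$. So $\nu=0$,
and $G$ has an element of order two, which is false.

For tameness, let $\Sigma$ be arbitrary and choose lifts that minimize $\omega$.
(If $\Sigma$ is closed, there is nothing to prove.) We use the decomposition $A'$.
Its seams in $W$ are made from $t$ old seams and at most $t$ corners of holes, so
their total length is at most $\ell+t(L+|y|+|z|)$. By Lemma \ref{lem:count}, this
is at most
\[
C'\Bigl(\sum_{\text{sides $e$ of $\Sigma$ in }W}\omega(e)+2-\chi(W)\Bigr)
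\]
for an integer $C'$ independent of $\Sigma$. So $(G',H)$ is tame, with constant
$C'$ and with weight $C'$ times the least weight of a lift.

\subsubsection*{Condition \textup{(A2)}}
If $a_i\in H$ in $G'$, we get a disc with one side. By Lemma \ref{lem:cluster} it
has only one singular cycle, contrary to \eqref{eq:cluster}.

If $[a_1]=[a_2]$ in $G'$, we get a disc with two sides and at most two singular
cycles. By \eqref{eq:cluster}, all $G$-regions are flat. Consider the side labelled
by the $a_j$ that is different from $a$. The seams at its ends are straight, so its
region has exactly two sides. Hence $[a_j]$ equals $[a]$ or $[b]$ in $G$, which is
false.

\subsubsection*{Two observations}
The remaining conditions use the following facts about small surfaces.
\begin{enumerate}
\item[(O1)] Suppose a cycle $\Gamma$ contains no corner of $\Sigma$ and is parallel
in $\Sigma$ to a corner circle with label in $M\setminus\{1\}$. Then
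$\theta(\Gamma)\ge1/2$.
\item[(O2)] Suppose that all singular cycles have $\theta\le1/2$, that all other
cycles bound flat regions, and that both corners of a hole lie on a cycle with
$\theta=0$. Then each side of this hole lies on a cycle that has only one seam or
contains a side of $\Sigma$.
\end{enumerate}
Every $G$-cycle satisfies the inequality in (O1), since a lone seam is straight.
For an $H$-cycle, the label lies in $M$ by malnormality in $G'$, and Lemma
\ref{lem:generic}(1) applies. In (O2), the seams at the ends of the side are
straight. If they are distinct, they lie in a flat region with two sides, and Lemma
\ref{lem:local}(2) applies.

\subsubsection*{Condition \textup{(A3)}}
Let $e=a_2p$, with $p\in H$, be conjugate in $G'$ into $M$. We get an annulus with
one boundary circle reading $a_2p$ and the other a corner with label in $M$. If
$\nu=0$, then $a_2p$ belongs to $\M$ already in $G$, and we are done.

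Suppose $\nu>0$. There is only one cluster. By Lemma \ref{lem:cluster} and
\eqref{eq:cluster}, it has exactly two singular cycles: the cycle $\Gamma_0$ through
the corner $p$, and a cycle $\Gamma_1$ facing the other cap. By (O1) and
\eqref{eq:cluster}, we have $\theta(\Gamma_0)=0$ and $\theta(\Gamma_1)=1/2$, and all
other cycles bound flat regions.

The side $a_2$ does not lie on $\Gamma_1$, for then $\Gamma_1$ would have a single
seam and the cluster would contain no hole. So this side lies in a flat region with
two sides, the other being a side of a hole $D$. Hence $a=a_2$, and we are in Case
II. By \eqref{eq:asym} and malnormality, this region reads $aa^{-1}$ and its seams
have trivial labels.

Both corners of $D$ lie on $\Gamma_0$. By (O2), $D$ is the only hole. Pushing the
side $a_2$ across $D$ shows that the lift $y^{-1}bz^{-1}p$ of $e$ is conjugate into
$M$ in $G$. This lift lies in $\M\cap[b]$, so its leg is $Hb^{-1}H$. The image of
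this leg in $G'$ is $Ha_2^{-1}H$, as required.

\subsubsection*{Condition \textup{(A4)}}
Let $e_i=g_im_ig_i^{-1}$, for $i=1,2$, be as in (A4) for $G'$. They define a pair of
pants whose boundary circles $\partial_0,\partial_1,\partial_2$ are corners, with
labels $e_1^{-1}e_2$, $m_1$, $m_2$ up to inversion. A path with its ends mapped into
$X_H$ determines a double coset. Up to isotopy there is one embedded arc from
$\partial_0$ to $\partial_i$, and it determines the leg $Hg_iH$. There is also one
embedded arc from $\partial_0$ to itself that separates $\partial_1$ from
$\partial_2$, and it determines $[e_1]$. If $\nu=0$, the configuration lifts to $G$,
and (A4) for $G$ gives the result.

Suppose $\nu>0$ and fix a cluster. By Lemma \ref{lem:cluster}, it has exactly three
singular cycles $\Gamma_0,\Gamma_1,\Gamma_2$, with $\Gamma_i$ parallel to
$\partial_i$. By (O1) and \eqref{eq:cluster},
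\[
\theta(\Gamma_0)=0,\qquad\theta(\Gamma_1)=\theta(\Gamma_2)=1/2,
\]
and all other cycles bound flat regions. In particular, $\Gamma_0$ is an $H$-cycle
without turning seams. Its label is not in $M$, by Lemma \ref{lem:generic}(1). So
$e_1^{-1}e_2\notin M$, by malnormality. Malnormality also shows that, whenever
$\Gamma_i$ is an $H$-cycle, a path across the annulus between $\Gamma_i$ and
$\partial_i$ determines the double coset $H$.

Suppose first that some seam of $\Gamma_0$ lies on a singular $G$-cycle. It is then
the only seam of that cycle, so both corners of some hole lie on $\Gamma_0$. By
(O2), the cluster has no other hole. A side of this hole extends to an arc from
$\partial_0$ to itself that separates $\partial_1$ from $\partial_2$. Hence
$e_1\in[a]\subset\T$.

Otherwise every seam of $\Gamma_0$ lies in a triangle. Call a corner of a hole
\textit{exposed} if the opposite corner lies on $\Gamma_0$. Call an $H$-cycle a
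\textit{neighbour} if it contains an exposed corner. An exposed corner lies between
two turning seams. So by Lemma \ref{lem:generic}, a neighbour either bounds a flat
region and has four corners, or is $\Gamma_1$ or $\Gamma_2$ and has two corners. At
least one neighbour is singular, since otherwise all triangles along $\Gamma_0$
would be good, contrary to Lemma \ref{lem:strip}.

The number of singular neighbours is even. To see this, call the side of a triangle
between its two turning seams its \textit{base}. Call a hole a \textit{rung} if both
its sides are bases of triangles along $\Gamma_0$. A corner belongs to a rung exactly
when the seams at both its ends lead to exposed corners. Such a corner lies on a
neighbour and is not itself exposed. Therefore a neighbour with two corners contains
exactly one corner of a rung, and a neighbour with four corners contains none or two.
Since every rung has two corners, the parity claim follows.

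Thus both $\Gamma_1$ and $\Gamma_2$ are neighbours. For $i=1,2$, a side of a hole
joins $\Gamma_0$ to $\Gamma_i$, and it extends to an arc from $\partial_0$ to
$\partial_i$. So both legs lie in $[a]\subset\T$.

This proves that $G'$ is admissible. Since $b=yaz\in\T$ in $G'$, the Proposition and
Theorem \ref{thm:five} are proved. \qed

\section{Proof of Theorem \ref{thm:linear}}

An \textit{alternating word} is a word $x_1x_2^{-1}\cdots x_{2k-1}x_{2k}^{-1}$, with
$k\ge1$, in which cyclically consecutive variables are different.

\begin{lemma}\label{lem:alt}
There is a sequence $q_1,q_2,\dots$ in $H$ on which no alternating word of length at
most $10$ is trivial.
\end{lemma}

\begin{proof}
Let $S$ be the identity component of the Zariski closure of $H$. Then $S$ is
nonabelian, and $H_0=H\cap S$ has finite index in $H$ and is dense in $S$.

We first show that an alternating word $w$ of length at most $10$ is not a law of
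$S$. This is clear if some variable has nonzero exponent sum, so suppose that none
does. Then $w$ involves at least three variables, and one of them occurs exactly
twice. Cyclically $w=x^{\pm1}ux^{\mp1}v$, where $u$ has length $2$ or $4$. The second
variable $x'$ of $u$ differs from its neighbours, so it has nonzero exponent sum $k$
in $u$. Setting all other variables equal to $1$ leaves the commutator of $x^{\pm1}$
and $x'^{\,k}$. This is not a law of $S$, since the $k$-th powers contain a
neighbourhood of the identity.

Now choose the $q_j\in H_0$ in turn, keeping the following property: after the
elements chosen so far are substituted, no such word is identically $1$ on $S$ in its
remaining variables. Up to renaming later variables, each step involves finitely many
words. Each word excludes a proper Zariski closed subset of the irreducible variety
$S$. So the choice is possible.
\end{proof}

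\begin{proof}[Proof of Theorem \ref{thm:linear}]
Reindex the sequence of Lemma \ref{lem:alt} as $p_{ij}$, where $i\ne j$ are positive
integers. Let $K_0$ be the free product of $H$ and the free group on
$a,g_1,g_2,\dots$. Let $K$ be its quotient by the relators
\[
R_{ij}=g_i\,p_{ij}\,a\,p_{ji}^{-1}\,g_j^{-1}\qquad(i<j).
\]
Then $g_i^{-1}g_j\in HaH$ for $i<j$. We show that $H$ embeds in $K$ and that
$a\notin H$. It follows that the cosets $g_iH$ are distinct and pairwise uniformly
close.

Suppose that $a^\varepsilon h$, with $\varepsilon\in\{0,1\}$ and $h\in H$, is trivial
in $K$ but not in $K_0$. Then there is a disc with boundary label $a^\varepsilon h$
and with $\nu\ge1$ holes reading relators, whose complement maps to the wedge of
$X_H$ and circles for the free generators. Take $\nu$ minimal. Make the map
transverse to the midpoints of the circles, and keep only the arcs of their preimage.
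After capping the disc, we get a graph in the sphere with $\nu$ vertices of valence
three and one vertex of valence $\varepsilon$. As in Lemma \ref{lem:local}(1), no
edge joins two holes that carry the same relator.

Each hole has a \textit{central} corner, between $g_j^{-1}$ and $g_i$, and two other
corners labelled $p_{ij}^{\pm1}$ and $p_{ji}^{\pm1}$. Give these corners the weights
$1/3,1/12,1/12$. Consider a face that is a disc and does not meet the extra vertex.
Its corners are either all central or all noncentral, and the product of their labels
is trivial in $H$. In the first case, the corners trace a closed path without
backtracking in the complete graph on the indices, so there are at least three of
them. In the second case, edges for $a$ alternate with edges for the $g_i$. The labels
then form an alternating word in the $p_{ij}$, so there are at least twelve corners.
In both cases the face has weight at least $1$.

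The face at the extra vertex has Euler characteristic at most $\varepsilon$. Every
other face has Euler characteristic at most its weight. Hence
\[
2\le(\nu+1)-\frac{3\nu+\varepsilon}2+\frac\nu2+\varepsilon=1+\frac\varepsilon2,
\]
a contradiction.

The countable group $K$ embeds in a finitely generated group, which gives the first
assertion. Suppose that $H$ is finitely generated with solvable word problem. At each
step of Lemma \ref{lem:alt}, we can search $H_0$ for $q_j$ together with values of the
remaining variables that make each relevant word nontrivial. This search terminates
because $H_0$ is dense in $S$. So $K$ has a recursively enumerable presentation. By
Higman's theorem \cite{Hig}, every group with such a presentation embeds in a finitely
presented group.
\end{proof}

\end{document}
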